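# A short proof of Kasuya's Hodge symmetry on Oeljeklaus–Toma manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasuya computed the Dolbeault cohomology of an Oeljeklaus–Toma manifold with values in the flat line bundles given by characters of its unit group. He showed that the sum over these bundles satisfies Hodge symmetry. We give a short, self-contained proof using Fourier series, Cartan's formula, and the fact that a nonzero algebraic integer has norm at least 1 in absolute value. The proof needs no Cousin groups, Stein theory, sheaf cohomology, spectral sequences or elliptic theory.

## 1. The theorem

Let $s,t\ge1$, $m=s+t$ and $n=s+2t$, and write $[k]=\{1,\dots,k\}$. Let $K$ be a number field of degree $n$, with real embeddings $\sigma_1,\dots,\sigma_s$ and non-real embeddings $\sigma_{s+1},\dots,\sigma_n$, where $\sigma_{m+k}=\bar\sigma_{s+k}$. Let $U$ be a group of totally positive units of $\mathcal O_K$ such that
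$$\ell(u)=(\log\sigma_1(u),\dots,\log\sigma_s(u))$$
maps $U$ isomorphically onto a lattice $\Lambda\subset\mathbb R^s$.

Let $z_1,\dots,z_m$ be the coordinates on $\widetilde X=\mathbb H^s\times\mathbb C^t$, and put $z_{m+k}=\bar z_{s+k}$ for $k\in[t]$. Elements $a\in\mathcal O_K$ and $u\in U$ act on $\widetilde X$ by
$$z_j\mapsto z_j+\sigma_j(a),\qquad z_j\mapsto\sigma_j(u)z_j\qquad(j\in[n]).$$
The quotient $X=(U\ltimes\mathcal O_K)\backslash\widetilde X$ is the *Oeljeklaus–Toma manifold* $X(K,U)$ of [OeT].

A character $\rho\colon U\to\mathbb C^*$ defines a flat line bundle $E_\rho$ on $X$. With the convention of [K], the $E_\rho$-valued forms are
$$A(\rho)=\{\text{smooth complex forms }\omega\text{ on }Y=\mathcal O_K\backslash\widetilde X\ :\ u^*\omega=\rho(u)\,\omega\text{ for all }u\in U\}.$$
The group $H^{p,q}(X,E_\rho)$ is the cohomology of $(A(\rho),\bar\partial)$ in bidegree $(p,q)$.

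For $j\in[s]$ put
$$r_j=\log\operatorname{Im}z_j,\qquad \theta_j=\bar\partial r_j=\tfrac i2e^{-r_j}d\bar z_j .$$
For $J\subset[s]$ and $M\subset[n]$, let $\theta_J$ and $dz_M$ be the wedge products taken in increasing order. Put
$$\sigma_M=\prod_{j\in M}\sigma_j|_U,\qquad M'=M\cap[m],\qquad M''=M\setminus[m].$$
Since $u^*r=r+\ell(u)$, the forms $\theta_j$ are $U$-invariant. Hence $\theta_J\wedge dz_M$ lies in $A(\sigma_M)$. It is $\bar\partial$-closed and has bidegree $(|M'|,\,|J|+|M''|)$.

**Theorem 1** (Kasuya [K, Theorem 4.1]). *For every character $\rho$ of $U$, the classes of the forms*
$$\theta_J\wedge dz_M,\qquad J\subset[s],\quad M\subset[n],\quad\sigma_M=\rho,$$
*are a basis of $\bigoplus_{p,q}H^{p,q}(X,E_\rho)$.*

**Corollary 2** (Kasuya [K, Theorems 1.2 and 1.3]). *For all $p,q$,*
$$\sum_{\rho\in\operatorname{Hom}(U,\mathbb C^*)}\dim H^{p,q}(X,E_\rho)=\binom{s+t}{p}\binom{s+t}{q},\tag{1}$$
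*and for each $\rho$,*
$$\dim H^{p,q}(X,E_\rho)=\sum_{M:\ \sigma_M=\rho,\ |M'|=p}\binom{s}{q-|M''|}.\tag{2}$$
*In particular, each term of (2) is a lower bound for the dimension. Moreover, $H^{p,q}(X,E_\rho)\ne0$ if and only if $\rho=\sigma_M$ for some $M$ with $|M'|=p$ and $0\le q-|M''|\le s$.*

*Proof from Theorem 1.* Formula (2) counts the basis elements of bidegree $(p,q)$. Each monomial $\theta_J\wedge dz_M$ occurs for exactly one $\rho$. A monomial of bidegree $(p,q)$ is a choice of $p$ of the $m$ forms $dz_1,\dots,dz_m$ and $q$ of the $m$ forms $\theta_1,\dots,\theta_s,dz_{m+1},\dots,dz_n$. This gives (1). ∎

Taking $p=q=0$ shows that $E_\rho$ has a nonzero holomorphic section exactly when $\rho=1$ [K, Corollary 1.4]. Hence the $E_\rho$ are pairwise non-isomorphic, even holomorphically, and (1) is a sum over isomorphism classes.

**Remark.** Kasuya's multi-indices $(I,K,L)$ correspond to $M=I\cup(s+K)\cup(m+L)$. The arXiv text of [K] states the non-vanishing criterion with $|L|\le q$ only. The further condition $q-|L|\le s$ is implicit in his basis and his binomial bound, and it cannot be dropped. For example, take $s=t=1$, $\rho=1$ and $(p,q)=(0,2)$. The empty multi-indices satisfy the printed condition, but the Inoue surface $X$ has $H^{0,2}(X)=0$.

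## 2. Previous proofs, and what is new

Otiman and Toma [OtT] computed the Dolbeault cohomology of $X$ for $\rho=1$. Extending work of Vogt [V], they first determine the cohomology of convex domains in Cousin groups that satisfy a Diophantine condition [OtT, Theorem 3.1]. That step uses a normal form for the period matrix, a fibration with Stein fibres, convergence estimates for Laurent series, and Frölicher's inequality. A generalized Liouville theorem verifies the Diophantine condition, and a Leray spectral sequence then leads to $X$.

Kasuya [K] proved Theorem 1 on top of this analysis. He obtains an upper bound from the direct image sheaves computed in [OtT, Lemma 4.3] and the Leray spectral sequence. The matching lower bound comes from Hodge theory on a solvmanifold presentation of $X$. This is the simplest earlier proof of the full theorem that I know.

Angella, Parton and Vuletescu [APV] treat bidegree $(0,1)$ using Fourier series, Diophantine approximation and two spectral sequences. The recent computation of Ornea and Stanciu [OS] for the related Endo–Pajitnov manifolds again relies on [OtT, Theorem 3.1].

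**What is new here is the proof.** Solving $\bar\partial$ on Fourier modes by contraction and division is a known idea [V, OtT, APV]. We observe that it suffices to divide by a *single* vector field $Z=\partial/\partial\bar z_m$. The resulting homotopy
$$h=\iota_Z\circ Z^{-1}$$
is defined on all smooth forms with zero average over the torus fibres. It is unchanged when $Z$ is rescaled, so it commutes with $U$. It therefore acts directly on $X$, for every $\rho$ and in every bidegree, and no local-to-global argument is needed.

The remaining step, on torus-invariant forms, is the Dolbeault counterpart of a de Rham computation of Istrati and Otiman [IO, §3]. Section 3 contains the whole proof and uses no result from the papers just mentioned. Section 4 recovers the harmonicity and de Rham statements of [K], and treats the flat line bundles that do not come from characters of $U$.

## 3. Proof of Theorem 1

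The space $V=\mathbb R^s\times\mathbb C^t$ acts on $\widetilde X$ by translations, and $\sigma=(\sigma_1,\dots,\sigma_m)$ embeds $\mathcal O_K$ as a lattice in $V$. Let $T=V/\sigma(\mathcal O_K)$. Every point of $\widetilde X$ is uniquely of the form $v+i(e^{r_1},\dots,e^{r_s},0,\dots,0)$ with $v\in V$ and $r\in\mathbb R^s$. Thus $Y=\mathbb R^s\times T$.

Let $P$ be the projection that averages forms on $Y$ over the compact torus $T$. It commutes with $\bar\partial$, because translations are holomorphic. It commutes with each $u^*$, because conjugation by $u$ is an automorphism of $T$ and so preserves Haar measure. Hence we have a direct sum of complexes
$$A(\rho)=A(\rho)^T\oplus\bigl(A(\rho)\cap\ker P\bigr),\tag{3}$$
where $A(\rho)^T$ consists of the $T$-invariant forms.

### Step 1. The second summand is acyclic

**Lemma 3.** *The operator $Z=\partial/\partial\bar z_m$ is bijective on the space of smooth functions $f$ on $Y$ with $Pf=0$.*

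*Proof.* For $v\in V$ put $v_{m+k}=\bar v_{s+k}$. The bilinear form $\sum_{j=1}^nv_jv'_j$ on $V$ is real and nondegenerate, and on $\sigma(K)$ it is the trace form of $K$. So the lattice dual to $\sigma(\mathcal O_K)$ is $\sigma(\mathcal O^\vee)$, where $\mathcal O^\vee\subset K$ is spanned over $\mathbb Z$ by the trace-dual of a $\mathbb Z$-basis of $\mathcal O_K$. The characters of $T$ are therefore
$$e_\xi(v)=\exp\Bigl(2\pi i\sum_{j=1}^n\sigma_j(\xi)v_j\Bigr),\qquad\xi\in\mathcal O^\vee .$$
Since $m>s$, we have $v_n=\bar z_m$ and $Zr_j=0$. Thus $Z$ multiplies the $\xi$-th Fourier coefficient by $2\pi i\,\sigma_n(\xi)$.

Choose an integer $N\ge1$ with $N\mathcal O^\vee\subset\mathcal O_K$, and put $\|\xi\|=\max_j|\sigma_j(\xi)|$. For $\xi\neq0$ the field norm of $N\xi$ is a nonzero integer, so
$$1\le\prod_{j=1}^n|\sigma_j(N\xi)|\le N^n\,\|\xi\|^{n-1}\,|\sigma_n(\xi)|.$$
Hence both $\sigma_n(\xi)$ and $1/\sigma_n(\xi)$ grow at most polynomially in $\|\xi\|$.

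The smooth functions with $Pf=0$ are exactly the series $\sum_{\xi\ne0}f_\xi(r)e_\xi(v)$ whose coefficients are smooth and rapidly decreasing. Rapid decrease means that $\partial_r^\alpha f_\xi=O(\|\xi\|^{-k})$ for all $\alpha$ and $k$, locally uniformly in $r$. Both multiplication and division by $2\pi i\,\sigma_n(\xi)$ preserve this condition. ∎

Let $Z$ act on forms coefficientwise in the coframe $dz_j,d\bar z_j$ ($j\in[m]$), and let $\iota$ be contraction with $Z$. From $\bar\partial=\sum_{j\le m}d\bar z_j\wedge\partial/\partial\bar z_j$ we get
$$\bar\partial\iota+\iota\bar\partial=Z,\qquad \bar\partial Z=Z\bar\partial.\tag{4}$$
The projection $P$ also acts coefficientwise in this coframe. So $\iota$ preserves the space $\ker P$ of all forms on $Y$ with zero average, and $Z$ is bijective on this space by Lemma 3. Define $h=\iota Z^{-1}$ on $\ker P$. By (4),
$$\bar\partial h+h\bar\partial=\mathrm{id}.\tag{5}$$

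Let $u\in U$ and $c=\sigma_n(u)$. Then $u_*Z=cZ$, so
$$\iota\,u^*=c\,u^*\iota,\qquad Z\,u^*=c\,u^*Z.$$
The second identity gives $Z^{-1}u^*=c^{-1}u^*Z^{-1}$, and therefore
$$h\,u^*=c^{-1}\iota\,u^*Z^{-1}=u^*h .$$
So $h$ preserves $A(\rho)\cap\ker P$. By (5), this complex is acyclic.

### Step 2. The cohomology of the first summand

Let $\tau_b$ denote translation by $b\in\mathbb R^s$. For a character $\chi$ of $U$, let $C(\chi)$ be the de Rham complex of smooth complex forms $\alpha$ on $\mathbb R^s$ with $\tau_{\ell(u)}^*\alpha=\chi(u)\alpha$ for all $u\in U$. The next lemma is classical.

**Lemma 4.** *If $\chi\ne1$, then $C(\chi)$ is acyclic. The classes of the $dr_J$, $J\subset[s]$, are a basis of the cohomology of $C(1)$.*

*Proof.* For a closed form $\alpha\in C(\chi)$ and $b\in\mathbb R^s$, Cartan's formula gives
$$\tau_b^*\alpha-\alpha=d\int_0^1\tau_{\varepsilon b}^*\,\iota_b\alpha\;d\varepsilon .$$
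The integral lies in $C(\chi)$, because translations commute. If $\chi(u)\ne1$, take $b=\ell(u)$. The left side is then $(\chi(u)-1)\alpha$, so $\alpha$ is exact.

If $\chi=1$, average the identity over $b$ in a fundamental parallelepiped of $\Lambda$. This shows that $\alpha$ is cohomologous to a form with constant coefficients. The coefficients of an exact form in $C(1)$ are sums of derivatives of periodic functions, so they have mean zero. Hence no nonzero constant form is exact. ∎

The forms $\theta_1,\dots,\theta_s,dz_1,\dots,dz_n$ are a $T$-invariant, $\bar\partial$-closed coframe on $Y$. So a $T$-invariant form is uniquely a sum
$$\sum_{J,M}f_{J,M}(r)\,\theta_J\wedge dz_M .$$
It lies in $A(\rho)$ exactly when
$$f_{J,M}(r+\ell(u))=\rho(u)\sigma_M(u)^{-1}f_{J,M}(r)\qquad\text{for all }J,\ M,\ u.$$
Moreover, $\bar\partial f(r)=\sum_j(\partial f/\partial r_j)\,\theta_j$. Replacing each $\theta_j$ by $dr_j$ therefore gives an isomorphism of complexes
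$$\bigl(A(\rho)^T,\bar\partial\bigr)\cong\bigoplus_{M\subset[n]}\bigl(C(\rho\sigma_M^{-1}),d\bigr)\wedge dz_M.\tag{6}$$
By Lemma 4, the summands with $\sigma_M\ne\rho$ are acyclic, and each summand with $\sigma_M=\rho$ contributes the basis $\theta_J\wedge dz_M$, $J\subset[s]$. Together with (3) and Step 1, this proves Theorem 1. ∎

## 4. Complements

### 4.1. The basis is Kasuya's harmonic basis

Viewed as forms on $\widetilde X$, the generators of the spaces $W_1$ and $W_2$ of [K] are
$$\alpha_j\otimes v_{e^{x_j}}=-i\,dz_j,\qquad \beta_k\otimes v_{e^{\psi_k}}=dz_{s+k},\qquad\bar\alpha_j=2\theta_j,\qquad\bar\beta_k\otimes v_{e^{\bar\psi_k}}=dz_{m+k}.$$
So Theorem 1 is exactly his isomorphism $\bigwedge^pW_1\otimes\bigwedge^qW_2\cong\bigoplus_\rho H^{p,q}(X,E_\rho)$.

Harmonicity was not needed above, but it follows quickly. For a character $\chi$ of $U$, let $\lambda_\chi\colon\mathbb R^s\to\mathbb R$ be the linear function with $\lambda_\chi(\ell(u))=\log|\chi(u)|$. Kasuya's metrics on $X$ and $E_\rho$ are
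$$\sum_{j=1}^me^{-2\lambda_{\sigma_j}(r)}|dz_j|^2\qquad\text{and}\qquad e^{-2\lambda_\rho(r)}|\cdot|^2 .$$
The monomials $\theta_J\wedge dz_M$ are pointwise orthogonal, and those with $\sigma_M=\rho$ have constant length as $E_\rho$-valued forms. Since $|\sigma_{[n]}|=1$ on $U$, the volume form is a constant multiple of $dr_1\cdots dr_s$ times Haar measure on $T$.

Let $\sigma_M=\rho$ and $\eta\in A(\rho)$. The $L^2$ product of $\bar\partial\eta$ with $\theta_J\wedge dz_M$ is then a constant times the mean over $\mathbb R^s/\Lambda$ of the $(J,M)$-coefficient of $P\bar\partial\eta=\bar\partial P\eta$. By (6), this is a coefficient of an exact form in $C(1)$, so its mean is zero. Hence $\theta_J\wedge dz_M$ is $\bar\partial^*$-closed as well as $\bar\partial$-closed, and so it is harmonic.

### 4.2. De Rham cohomology

The identities (4) also hold with $d$ in place of $\bar\partial$. Section 3 therefore applies verbatim with $d$ and $dr_j$ in place of $\bar\partial$ and $\theta_j$. It shows that the forms $dr_J\wedge dz_M$ with $\sigma_M=\rho$ give a basis of $H^*(X,E_\rho)$; compare [IO]. Counting bases gives
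$$\sum_\rho\dim H^k(X,E_\rho)=\binom{2s+2t}{k},\qquad\dim H^k(X,E_\rho)=\sum_{p+q=k}\dim H^{p,q}(X,E_\rho).$$
The first equality is [K, Proposition 1.1]. For $\rho=1$, the second is the Hodge decomposition of [OtT].

### 4.3. The remaining flat line bundles

A general flat line bundle $E_\rho$ on $X$ comes from a character $\rho$ of $\Gamma=U\ltimes\mathcal O_K$. Its complex of forms $A(\rho)$ consists of the forms $\omega$ on $\widetilde X$ with $\gamma^*\omega=\rho(\gamma)\omega$ for all $\gamma\in\Gamma$.

**Proposition 5.** *If $\rho$ is nontrivial on $\mathcal O_K$, then $H^{p,q}(X,E_\rho)=0$ for all $p,q$.*

*Proof.* Fix $u\ne1$ in $U$. The commutator of $u$ with translation by $a$ is translation by $(u-1)a$. So $\rho$ is trivial on the nonzero ideal $\mathfrak a=(u-1)\mathcal O_K$.

Define $Y$, $T$, $P$ and $h$ using the $U$-stable lattice $\mathfrak a$ in place of $\mathcal O_K$. Lemma 3 and (5) still hold, since the trace-dual of $\mathfrak a$ is again a finitely generated subgroup of $K$. The operators $P$ and $h$ commute with $U$ and with all translations, hence with $\Gamma$.

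For $\omega\in A(\rho)$, the form $P\omega\in A(\rho)$ is translation invariant. Thus $P\omega=\rho(a)P\omega$ for all $a\in\mathcal O_K$, which forces $P\omega=0$. So $h$ is a contracting homotopy of the whole complex $A(\rho)$. ∎

Every holomorphic line bundle on $X$ is flat [APV, Theorem 2.1]. With that result, Theorem 1 and Proposition 5 give the Dolbeault cohomology of every holomorphic line bundle on $X$, and (1) holds with the sum taken over all of $\operatorname{Pic}(X)$.
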